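\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Run}{\operatorname{Run}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\GL}{\mathrm{GL}_2}

\title{Ideals of Adjacent Minors Beyond the Maximal Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We list the minimal primes of the ideal of adjacent $k\times k$ minors of a
generic $(k+1)\times n$ matrix over an arbitrary field. For the adjacent
$3\times 3$ minors of a matrix of any size, we show that all components are
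geometrically irreducible and stably rational. We then prove that nothing
similar holds in general. For each fixed $k\ge 200$, every finitely generated
field is, up to adjoining indeterminates, the function field of a component
of the variety of adjacent $k\times k$ minors of a large enough matrix.
\end{abstract}

\section{Introduction}

Fix a field $K$ and an $m\times n$ matrix $X=(x_{ij})$ of indeterminates. A
minor of $X$ is \emph{adjacent} if it uses consecutive rows and consecutive
columns. We write $I_{mn}(k)\subset K[x_{ij}]$ for the ideal of adjacent
$k\times k$ minors and $V_{mn}(k)$ for its variety. For $k=2$ these ideals
come from the study of contingency tables \cite{DES}.

Ho\c{s}ten and Sullivant \cite{HS} raised the problem of finding the minimal
primes of $I_{mn}(k)$, and they solved it in two cases. One is $k=2$. The
other, their main theorem, is the case $k=m$ of maximal minors, in
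characteristic zero or for $m\le 3$. Later work has extended each case
separately. Arbitrary sets of adjacent $2\times2$ minors are treated in
\cite{HH,HNQS}. Mohammadi and Rauh \cite{MR} describe, over any field, the
minimal primes for block adjacent sets of maximal minors, which include
$I_{mn}(m)$; see also \cite{EHHM,CGMM}. We know of no earlier description of
the minimal primes for $3\le k<\min(m,n)$. In the known cases they are indexed
by combinatorial data that do not depend on the field, and one would like such
a description for all $m$, $n$ and $k$. We extend the range where it exists,
and we show that it does not exist in general.

Section 2 concerns $k=3$, for all $m$ and $n$. We prove in Theorem
\ref{thm:three} that a minimal prime is determined by the variables and the
adjacent $2\times 2$ minors that it contains, and that its variety is
geometrically irreducible and stably rational.

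In Section 3 we pass from maximal minors to the case $k=m-1$. Theorem
\ref{thm:main} lists the minimal primes and their codimensions in every
characteristic. They are indexed by two-colored compositions of $n-k+1$. The
proof uses ranks of intervals of columns, as in the theory of interval
positroid varieties \cite{Kn}.

Section 4 treats the general problem. Theorem \ref{thm:univ} says that for
each fixed $k\ge200$, every irreducible variety over a prime field is stably
birational to a component of $V_{mn}(k)$ for all large $m$ and $n$. Thus a
minimal prime need not stay prime over a larger field, and its variety need
not be unirational. The result is in the spirit of the universality theorems
of Mn\"ev \cite{Mn}, Vakil \cite{Va}, and Kapovich and Millson \cite{KM}. The
new difficulty is that we cannot choose the equations: all adjacent minors
vanish, and everything must be encoded in the choice of a component. The
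constant $200$ is not optimized, and Section 5 records what remains open.

Varieties are reduced and may be reducible, and their points are taken in a
large algebraically closed field. Two irreducible varieties are \emph{stably
birational} if their function fields become isomorphic after adjoining
finitely many indeterminates. We write $V\preceq V'$ if every component of $V$
is stably birational to a component of $V'$. This relation is transitive, and
it holds when $V$ is open in $V'$. A surjection $V'\to V$ is a \emph{free
extension} if, locally on $V$, it is the projection from an open subset of the
product of $V$ with a geometrically irreducible rational variety. In that case
$V\preceq V'\preceq V$. The usual example is an open subset of a vector bundle
that meets every fiber.

\section{$3\times 3$ Adjacent Minors}

We call an adjacent $2\times2$ submatrix a \emph{cell}. A \emph{stratum} of
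$V_{mn}(3)$ is a nonempty set obtained by prescribing which entries are zero
and which cells are singular.

\begin{thm}\label{thm:three}
Over any field, every stratum of $V_{mn}(3)$ is geometrically irreducible and
stably rational. Hence the same holds for the variety of every minimal prime
$P$ of $I_{mn}(3)$, and $P$ is determined by the variables and the adjacent
$2\times2$ minors that it contains.
\end{thm}

\begin{proof}
The second statement follows from the first, since each component is then the
closure of a stratum. Fix a stratum $S$. Dodgson's identity for a $3\times3$
matrix reads
\begin{equation}\label{eq:dodgson}
x_{22}\det=D_{NW}D_{SE}-D_{NE}D_{SW},
\end{equation}
where the $D$'s are the determinants of its four cells. So if two diagonally
neighboring cells are nonsingular, the two cells next to both are nonsingular
too. As in \cite[Section 2]{HS}, the nonsingular cells therefore form
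rectangles that do not touch. These rectangles cover pairwise disjoint
submatrices $B$.

Let $V_B$ be the variety of matrices of shape $B$ with the prescribed zero
pattern, nonsingular cells and vanishing adjacent $3\times3$ minors. Two
horizontally consecutive $3\times 3$ submatrices have the same left kernel, so
such a matrix has rank two. Its entries are thus $\det(u_i,v_j)$ for nonzero
vectors $u_i,v_j\in K^2$, which are unique up to an action of $\GL$. The
conditions defining $V_B$ only say that certain of the points
$[u_i],[v_j]\in\PP^1$ are equal and certain others are different. So $V_B$ has
a common free extension with an open subset of a power of $\PP^1$. Let $S'$ be
the product of the $V_B$ with one factor $K^*$ for each nonzero entry outside
the $B$'s. It is geometrically irreducible and stably rational.

For a rectangle $R$ of cells with nonzero corner entries, let $\chi_R$ be the
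product of its NW and SE corners divided by the product of the other two. We
claim that $S$ is cut out of $S'$ by equations $\chi_R=1$. The equation of a
singular cell is either trivial on $S'$ or of this form. Now take an adjacent
$3\times3$ submatrix that lies in no $B$. Given the equations of the singular
cells, both products in (\ref{eq:dodgson}) vanish, so there is a new equation
only if $x_{22}=0$. Since one of the four cells is singular, one of
$x_{12},x_{21},x_{23},x_{32}$ is then zero, say $x_{12}$. The determinant is
$x_{32}(x_{13}x_{21}-x_{11}x_{23})$. Its vanishing is either trivial or says
that $\chi_R=1$, where $R$ consists of two cells whose common edge is zero.
This proves the claim.

The rectangles $R$ that occur consist of singular cells, and two different
ones have no cell in common. Choose a cell in $R$, and multiply all entries
southeast of its center by $\lambda\in K^*$. On each $B$ this rescales rows or
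columns, because the chosen cell is not in $B$. So we get an action of $K^*$
on $S'$ that multiplies $\chi_R$ by $\lambda$ and fixes the other $\chi_{R'}$.
Hence $S'\cong S\times(K^*)^r$, and the theorem follows.
\end{proof}

\section{Submaximal Adjacent Minors}

In this section $m=k+1$ and $2\le k\le n$, and we set $T=n-k+1$. Let $M$ be
the $(k-1)\times n$ matrix obtained by deleting the first and last rows of
$X$. For a set $J$ of columns we write $X[J]$ and $M[J]$ for the corresponding
submatrices, and we regard their kernels as subspaces of $K^J\subset K^n$. For
$j\in[1,T]$ put $W_j=[j,j+k-1]$ and $E_j=\ker M[W_j]$. The two adjacent minors
in the columns $W_j$ vanish if and only if
\begin{equation}\label{eq:basic}
\dim E_j\ge2\qquad\text{or}\qquad XE_j=0 .
\end{equation}

\subsection*{Description of the minimal primes}

\begin{defn}\label{def:coloring}
A \emph{prime coloring} $\Gamma$ is a partition of $[1,T]$ into intervals,
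called \emph{blocks}, each colored black or white, such that
\begin{enumerate}
\item a black block has at most $k$ elements, and it has more elements than it
has neighboring white blocks, and
\item a white block has at most $k-1$ elements, and two neighboring white
blocks have at most $k$ elements together.
\end{enumerate}
\end{defn}

The black blocks are the \emph{strong intervals} of $\Gamma$. Let
$B_1,\dots,B_u$ be a maximal run of white blocks, with union $[p,q]$, and put
$B_0=\{p-1\}$ and $B_{u+1}=\{q+1\}$. The sets $B_i\cup B_{i+1}$ with
$0\le i\le u$, for all such runs, are the \emph{weak intervals} of $\Gamma$.
They may contain $0$ or $T+1$. By the first condition, no interval of $\Gamma$
contains another. To an interval $L=[l,r]$ with at most $k$ elements we attach
the interval of columns
$$L^*=[r,\,l+k-1].$$
Note that $L^*\subset W_j$ if and only if $j\in L$. Let $J_\Gamma$ be the
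ideal generated by
\begin{enumerate}
\item the maximal minors of $X[L^*]$ for each strong interval $L$, and
\item the maximal minors of $M[L^*]$ for each weak interval $L$.
\end{enumerate}
For each interval $L$ of $\Gamma$, take the two minors of size $|L^*|-1$ that
use the top rows of $M$ and all columns of $L^*$ except the first or the last.
Let $\delta_\Gamma$ be the product of all these minors, and define
$$P_\Gamma=J_\Gamma:\delta_\Gamma^\infty .$$

\begin{example}
The ideal $I_{45}(3)$ has $T=3$ and nine prime colorings. We list the block
sizes, with white blocks overlined, and below them the codimension of
$P_\Gamma$:
$$\begin{array}{ccccccccc}
111&12&21&3&\bar1\bar1\bar1&\bar1\bar2&\bar2\bar1&\bar12&2\bar1\\
6&5&5&4&4&5&5&5&5
\end{array}$$
The coloring $111$ gives the matrices of rank at most two, $3$ gives those
whose middle column is zero, and $\bar1\bar1\bar1$ gives those whose two
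middle rows are proportional. For $\bar12$ the ideal $J_\Gamma$ is generated
by the $2\times2$ minors of $M[1,2]$, $M[2,3]$ and $X[3,4]$.
\end{example}

The colorings with no white block are the compositions of $T$ with parts at
most $k$. They are counted by the same recurrence as the prime sequences of
\cite[Theorem 3.6]{HS}. The white blocks have no analogue for maximal minors.

\subsection*{The Main Theorem}

\begin{thm}\label{thm:main}
Let $K$ be any field. The map $\Gamma\mapsto P_\Gamma$ is a bijection from the
prime colorings of $[1,n-k+1]$ to the minimal primes of $I_{k+1,n}(k)$. The
variety of $P_\Gamma$ is geometrically irreducible and rational. If $\Gamma$
has $\rho$ maximal runs of white blocks, its codimension is
$$\rho+\sum_{B\ \mathrm{black}}(|B|+1)+\sum_{B\ \mathrm{white}}(2|B|-1).$$
\end{thm}

The proof consists of three lemmas. A \emph{family} $\Sigma$ is a list of
intervals that meet $[1,T]$ and have at most $k$ elements, each labeled strong
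or weak. A matrix $X$ \emph{realizes} $\Sigma$ if there are linearly
independent vectors $c_L\in K^{L^*}$ with $Mc_L=0$ for all $L$ and $Xc_L=0$
for strong $L$. Let $Z_\Sigma$ be the closure of the set of these matrices.
The pairs $((c_L),X)$ form a vector bundle over the variety of independent
tuples $(c_L)$, so $Z_\Sigma$ is irreducible. It can only grow when we delete
or shrink intervals. By (\ref{eq:basic}), $Z_\Gamma\subset V_{k+1,n}(k)$ for
every prime coloring $\Gamma$.

\begin{lemma}\label{lem:prime}
The ideal $P_\Gamma$ is the prime ideal of $Z_\Gamma$, and it has the
properties stated in Theorem \ref{thm:main}. Let $X_0$ be a generic point of
$Z_\Gamma$ and $J$ an interval of columns. If $J$ contains $L^*$ for exactly
$\nu$ intervals $L$ of $\Gamma$, of which $\sigma$ are strong, then
\begin{equation}\label{eq:ranks}
\begin{aligned}
\rank M_0[J]&=\min(k-1,\ |J|-\nu),\\
\rank X_0[J]&=\min(|J|-\sigma,\ \rank M_0[J]+2).
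\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Generic vectors $c_L$ have distinct first positions and distinct last
positions. So a combination of them is supported in $J$ only if each of its
terms is. It follows that the rows of $M_0[J]$ are generic in a space of
dimension $|J|-\nu$, and the two outer rows of $X_0[J]$ are generic in a space
of dimension $|J|-\sigma$ containing it. This gives (\ref{eq:ranks}). If $J$
is $L^*$ with one end removed, then $\nu=0$ and $M_0[J]$ is a generic matrix.
Hence $\delta_\Gamma(X_0)\neq0$.

Invert $\delta_\Gamma$. By Cramer's rule, the generators of $J_\Gamma$ then
say exactly that there is a unique $c_L\in K^{L^*}$ with last entry $1$ that
is killed by $M$, or by $X$ if $L$ is strong. These $c_L$ are independent. So
the scheme defined by $J_\Gamma$ becomes a nonempty open subset of a vector
bundle over an affine space, and it is dense in $Z_\Gamma$. Thus $P_\Gamma$ is
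prime over every field and $Z_\Gamma$ is rational. Each $c_L$ has $k-|L|$
parameters, and it imposes $k-1$ conditions if $L$ is weak and $k+1$ if $L$ is
strong. So a weak interval contributes $|L|-1$ to the codimension and a strong
one contributes $|L|+1$. Summing gives the formula.
\end{proof}

\begin{lemma}\label{lem:cover}
Every $X\in V_{k+1,n}(k)$ lies in $Z_\Gamma$ for some prime coloring $\Gamma$.
\end{lemma}

\begin{proof}
Choose a basis of $\ker M$ for which the smallest intervals containing the
supports have least total length. Its vectors have distinct first positions
and distinct last positions, since otherwise we could shorten one of them. So
$E_j$ is spanned by the basis vectors supported in $W_j$. Each of these
smallest intervals that has at most $k$ elements is of the form $L^*$. Let
$\Sigma$ be the list of these $L$. Every $j\in[1,T]$ lies in $\dim E_j\ge1$ of
them. Call $j$ \emph{private} if it lies in only one, and call $L$ strong if
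it contains a private point and weak otherwise. By (\ref{eq:basic}), $X$
realizes $\Sigma$.

Suppose that two weak intervals are nested, say $L_1^*=[a,b']$ and
$L_2^*=[a',b]$ with $a<a'\le b<b'$. Given a realization, write
$c_{L_1}=c'+c''$ with $c'\in K^{[a,b]}$ and $c''\in K^{[b+1,b']}$. The vectors
$c_{L_2}+\epsilon c'$ and $c_{L_2}-\epsilon c''$ are supported in $[a,b]$ and
$[a',b']$. As $\epsilon\to0$ their span tends to the span of $c_{L_1}$ and
$c_{L_2}$, and the realizing matrix deforms along with it. So $Z_\Sigma$ can
only grow if we exchange the right ends of $L_1$ and $L_2$. The exchange does
not change how often a point is covered, and it decreases $\sum|L|^2$. Hence
we may assume that no two weak intervals are nested.

Shrink the strong intervals, without losing private points, until they
partition the part of $[1,T]$ that they cover. These are the black blocks. Let
$[p,q]$ be a maximal interval in the rest of $[1,T]$. Each of its points lies
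in at least two weak intervals. Choose a minimal set $L_0,\dots,L_u$ of weak
intervals with this property, where $L_i=[l_i,r_i]$ and both sequences of
endpoints increase. Then
$$l_0<l_1\le p,\qquad q\le r_{u-1}<r_u,\qquad l_{i+2}\le r_i+1,$$
and minimality gives $p\le r_0$, and $r_{u-2}<q$ if $u\ge2$. Cut $[p,q]$ after
$r_0,\dots,r_{u-2}$ into white blocks $B_1,\dots,B_u$. The inequalities show
that $B_i\cup B_{i+1}\subset L_i$ for $0\le i\le u$. This gives the second
condition of Definition \ref{def:coloring}. It also shows that $p-1$ and $q+1$
are not private. Since every black block contains a private point, the first
condition holds as well. Finally, a private point separates any two white
runs, so they use different weak intervals. Thus the intervals of our coloring
$\Gamma$ arise from $\Sigma$ by deleting and shrinking, and
$X\in Z_\Sigma\subset Z_\Gamma$.
\end{proof}

\begin{lemma}\label{lem:open}
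Each $Z_\Gamma$ is an irreducible component of $V_{k+1,n}(k)$.
\end{lemma}

\begin{proof}
Let $U$ be the open subset of $V_{k+1,n}(k)$ on which $\delta_\Gamma\ne0$ and
all the ranks in (\ref{eq:ranks}) are at least their values at $X_0$. It
contains $X_0$, so it suffices to show that $J_\Gamma$ vanishes at each
$X\in U$. If $j$ and $j+1$ lie in the same block, then $\nu\le 2$ for
$W_j\cup W_{j+1}$, and so
\begin{equation}\label{eq:two}
\dim\ker M[W_j\cup W_{j+1}]\le2 .
\end{equation}

For $j$ in a white block $B$, the matrix $X[W_j]$ has rank $k$, so
$\dim E_j\ge2$ by (\ref{eq:basic}). By (\ref{eq:two}), $E_j$ is one and the
same space $E_B\subset K^{B^*}$ for all $j\in B$. Consider a white run
$B_1,\dots,B_u$ and let $1\le i\le u$. Some nonzero vector of $E_{B_i}$
vanishes in the first position of $B_i^*$. If $i<u$, this vector also lies in
$E_{B_{i+1}}$. In either case it is supported in $(B_i\cup B_{i+1})^*$.
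Similarly, a vector of $E_{B_1}$ that vanishes in the last position of $B_1^*$
is supported in $(B_0\cup B_1)^*$. So for every weak interval $L$ there is a
nonzero $c_L\in\ker M[L^*]$. Moreover $Xc_L\ne0$, because $X[L^*]$ has
independent columns by (\ref{eq:ranks}).

Now let $B$ be a black block. The points $j\in B$ that lie in no weak interval
form a nonempty interval. For these points $\dim E_j=1$, so $XE_j=0$. If $j$
and $j+1$ are two of them, then $\dim\ker X[W_j\cup W_{j+1}]\le1$ by
(\ref{eq:ranks}). So all these lines $E_j$ are spanned by one vector $c$. Any
other point $j'$ of $B$ is an end of $B$. It lies in a weak interval $L$ and
is next to one of the points $j$. Since $c_L\in E_{j'}$ and $Xc_L\neq0$, we
have $\dim E_{j'}\ge2$. By (\ref{eq:two}), $E_{j'}=\ker M[W_j\cup W_{j'}]$,
which contains $c$. Hence $c$ is supported in $B^*$, and $Xc=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
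By the three lemmas, the $P_\Gamma$ are the minimal primes and have the stated
properties. By (\ref{eq:ranks}), the $L^*$ are exactly the minimal intervals
of dependent columns of $M_0$, and $L$ is strong if and only if the columns of
$X_0[L^*]$ are dependent. So $P_\Gamma$ determines $\Gamma$.
\end{proof}

\section{Universality of Adjacent Minors}

\begin{thm}\label{thm:univ}
Let $k\ge200$, and let $F$ be a finitely generated field with prime field $K$.
For all sufficiently large $m$ and $n$, the ideal
$I_{mn}(k)\subset K[x_{ij}]$ has a minimal prime $P$ such that $F$ and the
fraction field of $K[x_{ij}]/P$ become isomorphic after adjoining finitely
many indeterminates to each.
\end{thm}

\begin{cor}\label{cor:univ}
Let $k\ge200$ and let $m$ and $n$ be large. Then $I_{mn}(k)$ has more minimal
primes over $\mathbb C$ than over $\QQ$, and the complex variety $V_{mn}(k)$
has a component that is not unirational.
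\end{cor}

\begin{proof}
Take $F=\QQ(\sqrt2)$ for the first claim, and the function field of an
elliptic curve over $\QQ$ for the second.
\end{proof}

We outline the proof of the theorem. First we show that on a suitable open
subset of $V_{mn}(k)$, linear relations among the rows form a second matrix on
which we can impose \emph{selected} small adjacent minors. Next we use this
matrix to run programs that manipulate points of $\PP^1$. These programs can
compute the fixed points of certain transformations of configurations of
points. Any transversal system of cross-ratio equations is locally such a
fixed locus. Finally, we do arithmetic with cross-ratios.

\subsection*{Imposing selected minors}

In this subsection $Y[R]$ is the submatrix of $Y$ with rows $R$. For
$1\le i\le m-k+1$ let $R_i=[i,i+k-1]$. A \emph{tile} is an interval
$[\alpha,\beta]$ of such indices with between two and six elements. Its
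\emph{support} is $[\beta,\alpha+k-1]$, the intersection of its $R_i$. A
\emph{wall} on the tile is a row vector in $K^m$ that vanishes outside the
support, is nonzero at its first position, and equals $1$ at its last.

\begin{defn}
A \emph{schedule} is a sequence $\mathcal T_0,\dots,\mathcal T_E$ of
partitions of $[1,m-k+1]$ into tiles. For each \emph{event} $e=1,\dots,E$,
some tiles common to $\mathcal T_{e-1}$ and $\mathcal T_e$ are declared
\emph{kept}, and the indices in no kept tile are \emph{renewed}. A point of
the variety $\mathcal D$ of the schedule consists of a wall on each tile of
each $\mathcal T_e$, and column vectors $x_1,\dots,x_E\in K^m$, such that
\begin{itemize}
\item[(a)] if $i$ is renewed at $e$, then $x_e[R_i]=0$, and the walls on the
tiles of $\mathcal T_{e-1}$ and $\mathcal T_e$ containing $i$ are different;
\item[(b)] if a tile is kept at $e$, then its wall is unchanged and
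annihilates $x_e$, and $x_e[R_i]\ne0$ for some $i$ in the tile.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:schedule}
We have $\mathcal D\preceq V_{mn}(k)$ for $n=(k+1)E+k$.
\end{lemma}

\begin{proof}
Write $X=(Y_0\,|\,x_1\,|\,Y_1\,|\cdots|\,x_E\,|\,Y_E)$, where each $Y_e$ has
$k$ columns. Let $U\subset V_{mn}(k)$ be the open set given by the following
conditions.
\begin{enumerate}
\item Any $k-1$ consecutive columns of $Y_e[R_i]$ are independent. If $i$ and
$i+1$ lie in the same tile of $\mathcal T_e$, then $Y_e[R_i\cup R_{i+1}]$ has
rank $k$.
\item Each tile kept at $e$ contains an $i$ such that any $k-1$ consecutive
columns of $(Y_{e-1}|x_e|Y_e)[R_i]$ are independent.
\item If $i$ is renewed at $e$, let $y_1,\dots,y_{2k-2}$ be the last $k-1$
columns of $Y_{e-1}[R_i]$ followed by the first $k-1$ columns of $Y_e[R_i]$.
Then any $k$ consecutive $y_j$ are independent.
\end{enumerate}
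Let $X\in U$. By 1, the singular matrix $Y_e[R_i]$ has a one-dimensional left
kernel, and as a subspace of $K^m$ it is the same for all $i$ in a tile. So it
is supported in the support of the tile. We shrink $U$ by requiring that its
two end entries be nonzero. Then it is spanned by a wall.

For $i$ as in 2, consecutive $k\times k$ submatrices in the rows $R_i$ are
singular and share $k-1$ independent columns. So they have the same left
kernel, and (b) holds. For $i$ as in 3, the two walls are different. The $k$
minors through $x_e$ put $x_e[R_i]$ in each of the hyperplanes
$\langle y_{j+1},\dots,y_{j+k-1}\rangle$ with $0\le j\le k-1$. By 3 and
induction on $s$, those with $j\le s$ meet in
$\langle y_{s+1},\dots,y_{k-1}\rangle$. Hence $x_e[R_i]=0$, and (a) holds. We
obtain a morphism $U\to\mathcal D$.

Conversely, fix a point of $\mathcal D$, and choose the columns of $Y_e$ in
the space $\Lambda_e$ annihilated by the walls of $\mathcal T_e$. Every
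adjacent $k\times k$ submatrix then has a zero column or is annihilated by a
wall. The walls of $\mathcal T_e$ have distinct first positions and distinct
last positions. So they are independent, and a combination of them is
supported in an interval only if each term is. Therefore $\Lambda_e$ projects
onto the whole hyperplane of $K^{R_i}$ defined by the wall of the tile
containing $i$. The same is true for $K^{R_i\cup R_{i+1}}$ when $i+1$ is in
that tile. Hence generic columns satisfy 1 and 2. They satisfy 3 because the
$y_j$ are generic vectors in two different hyperplanes. So $U$ is a free
extension of $\mathcal D$.
\end{proof}

\begin{defn}
Let $A$ be a second matrix of unknowns. A \emph{pattern} $\mathcal P$ is a set
of adjacent $3\times3$ and $2\times1$ submatrices of $A$, called \emph{tests}.
Let $V(\mathcal P)$ be the variety on which the $3\times3$ tests have rank
exactly two and the $2\times1$ tests vanish. The \emph{footprint} of a row is
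the set of columns of the tests that meet this row. The pattern is
\emph{sparse} if each footprint is a union of groups at mutual distance at
least $2k$, and each group is covered by two intervals of $90$ columns.
\end{defn}

\begin{prop}\label{prop:pattern}
If $k\ge200$ and $\mathcal P$ is sparse, then
$V(\mathcal P)\preceq V_{mn}(k)$ for some $m$ and $n$.
\end{prop}

\begin{proof}
Take $m$ large with $m-k+1$ even. Identify the columns of $A$ with an interval
of positions in $[1,m]$ far from both ends. We start from the \emph{standard}
tiles $\{a-1,a\}$ with $a$ even, whose supports are $[a,a+k-2]$. We use two
kinds of events.

\emph{Renewals.} Here the renewed indices form one interval $[\alpha,\beta]$,
which we may retile as we like. The vector $x_e$ vanishes on
$[\alpha,\beta+k-1]$. Below this interval, the wall on a kept tile
$[\alpha',\beta']$ determines the entry $\alpha'+k-1$ of $x_e$ from the earlier
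ones. The entry $\alpha'+k$ is free, and it lies in $R_{\alpha'+1}$. The
situation above the interval is symmetric. So $x_e$ ranges over a vector space
of constant dimension whose generic member satisfies (b), and no equation is
imposed on the walls.

\emph{Testing the positions $[p,q]$, where $q-p$ is $0$ or $2$.} Let $N$ and
$N'$ be the smallest unions of standard tiles that contain $[p-k-2,q-k+1]$ and
$[p,q+3]$. By two renewals we divide $N$ into two tiles $\rho<\sigma$ with
$\min\sigma=p-k$, and $N'$ into two tiles $\sigma'<\rho'$ with
$\max\sigma'=q+1$. The test event renews $\rho$ and $\rho'$ only. After it,
two more renewals restore the standard tiles.

In the test event, $x_e$ vanishes on $[\min N,p-2]$ and on
$[q+2,\max N'+k-1]$. The supports of $\sigma$ and $\sigma'$ end at $p-1$ and
begin at $q+1$ respectively, so their walls make these two entries zero as
well. Call the standard tiles between $N$ and $N'$ \emph{active}. They are
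exactly the standard tiles whose support contains $[p,q]$ in its interior.
Each of them, and each of $\sigma$ and $\sigma'$, contains an $i$ with
$[p,q]\subset R_i$. So for these tiles (b) says precisely that
\begin{equation}\label{eq:test}
x_e[p,q]\ \text{is nonzero and is annihilated by all active walls.}
\end{equation}
The tiles above $N$ and below $N'$ behave as in a renewal. Note also that a
standard tile misses $N\cup N'$ if its support has distance at least $5$ from
$[p,q]$.

We store row $t$ of $A$ in walls on standard tiles with $a\equiv2t\pmod 6$, so
that three consecutive rows never use the same tile. Write a group of its
footprint as $G_1\cup G_2$, with $G_1$ before $G_2$ and each of diameter less
than $90$. If one part is empty or their distance is at most $10$, use one
wall whose support begins between $1$ and $6$ positions before the group.
Otherwise use one wall whose support ends between $1$ and $6$ positions after
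$G_1$, and one whose support begins between $1$ and $6$ positions before
$G_2$. Since $k\ge200$, each position of the footprint is interior to the
support of one of these walls and has distance at least $5$ from the other
supports. The entry of that wall serves as the entry of $A$.

The schedule is as follows. For $t=1,2,\dots$ we create the walls of row $t$
by renewals, perform the $3\times3$ tests in rows $t-2,t-1,t$, release the
walls of row $t-2$, and perform the $2\times1$ tests in rows $t-1,t$. A stored
wall is kept at every event until it is released. This is possible because,
during a test, the stored walls are those of the rows of the test. Exactly one
wall from each of these rows is active, and no stored tile meets $N\cup N'$.
Just before each test we renew all the other active tiles, so that each of
their walls takes part in only one test.

Consider the open subset of $\mathcal D$ where the $3\times3$ tests have rank
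at least two. By (\ref{eq:test}), the stored entries satisfy the conditions
defining $V(\mathcal P)$. Given these entries, we choose the rest in three
stages. First, each $x_e[p,q]$ is a nonzero vector in a line. Second, the
other entries of the walls are free, except that an active wall that is not
stored satisfies one linear equation in its interior entries. Third, the other
entries of the $x_e$ range over vector spaces of constant dimension. The first
entry of each wall is free, so the inequalities in (a) hold generically. Thus
our open subset is a free extension of $V(\mathcal P)$, once we drop the free
entries of $A$ outside the footprints. Now apply Lemma \ref{lem:schedule}.
\end{proof}

\subsection*{Programs}

\begin{defn}
A \emph{program} acts on a finite set of cyclic words whose letters are points
of $\PP^1$. It starts and ends with no words, and it is a sequence of the
following moves:
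\begin{enumerate}
\item create or discard an empty word;
\item insert a letter, which is a new variable point, or delete a letter;
\item double a letter, $z\to zz$, or contract two neighbors, $zz'\to z$,
imposing the equation $z=z'$;
\item split a word $UV$ into $U$ and $V$, or join two words $U$ and $V$ into
$U\,g(V)$, where $g\in\PGL$ is a new variable.
\end{enumerate}
The equations of the contractions define a subvariety $\Run$ of a product of
copies of $\PP^1$ and $\PGL$.
\end{defn}

Applying a new variable $h\in\PGL$ to a whole word at some moment only
multiplies $\Run$ by $\PGL$, since $h$ can be absorbed in the later variables.
We call this a change of coordinates on the word.

\begin{prop}\label{prop:program}
For every program there is a sparse pattern $\mathcal P$ with
$\Run\preceq V(\mathcal P)$.
\end{prop}

\begin{proof}
\emph{Step 1: short words.} To \emph{cut} a word $UV$, insert and double three
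new letters to get $U\,abc\,cba\,V$, and split this into $Uabc$ and $cbaV$. To
\emph{sew} the pieces, join them, and contract and delete the three pairs. On
the open set where $a,b,c$ are distinct, the three equations determine the
transformation used in the join. So cutting and sewing lose nothing and give
only a free extension, even if the coordinates on the pieces change in
between.

By repeated cutting we store each word as a tree of pieces. Each piece has
three items, an item being a letter or a triple $abc$; a word with fewer than
three letters is a single piece. These trees correspond to the triangulations
of a polygon whose sides are the letters. Any two triangulations are connected
by flips, and a flip is a sewing followed by a cut. Any two vertices of the
polygon lie in a common triangle of some triangulation. So after flips, every
move can be made within one piece, or two pieces in the case of a join. We
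then restore the shape of the tree by sewing and cutting. Hence we may assume
that words have at most $24$ letters, and at most $9$ when they are idle or
about to be joined.

\emph{Step 2: registers.} We pad each word with \emph{fillers}, which are new
variable points that enter no equation. We put one after each letter and add
three more, and we restrict to the open set where cyclically adjacent entries
are different. We write the padded word on an interval of integers, called a
\emph{register}. Registers are disjoint. We allow the following operations.
We may create or discard a register of three fillers. We may split a register,
or join two abutting registers using a new $g\in\PGL$. Finally, we may
\emph{slide} a register $I$ to an interval $I'$ with $|I\cap I'|\ge2$. A slide
keeps the points on $I\cap I'$ and puts new variables on $I'\setminus I$. It
may also require that the points at some \emph{marked} positions of
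$(I\setminus I')\cup(I'\setminus I)$ all coincide.

Slides can append or drop an entry at either end. With two marks they rotate a
word, moving its register by one position. With three marks they perform
$$(z,*,\dots,*)\to(*,\dots,*,z,*,z),\qquad
(z,*,z',*,\dots,*)\to(*,\dots,*,z),$$
where $*$ is a filler and the second slide imposes $z=z'$. Together with
splitting, this gives all moves on a single word. Repeated rotation moves a
register any distance. Two neighboring registers can be exchanged by joining,
rotating and splitting, which only changes coordinates on one of the words. So
we can bring any two words next to each other with the desired starting
letters, close the remaining gap with fewer than $21$ fillers, and join them.
In this way the program is carried out on registers of at most $63$ positions,
by slides that move each end by at most $3$. By keeping idle registers far
apart, we ensure that an interval of length $5k$ never meets three registers.

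\emph{Step 3: the pattern.} Lift the points to nonzero vectors in $K^2$, each
with its own scalar factor, and lift each $g$ to $\GL$. This is a free
extension. Now each register $I$ carries a $2\times|I|$ matrix whose adjacent
columns are independent. Let $\Pi_I\subset K^I$ be its row space. The planes
$\Pi_I$, together with a basis for each newly created register, determine all
the matrices and all the $g$'s. So we have a free extension of the variety
$\mathcal R$ of systems of such planes subject to two conditions. First, for
registers $I$ and $I'$ at consecutive times, $\Pi_I$ and $\Pi_{I'}$ have the
same restriction to $I\cap I'$. They then glue to a plane on $I\cup I'$.
Second, in a slide some nonzero vector of the glued plane vanishes at all
marked positions.

Number the times between operations $0,\dots,s$, and give $A$ the rows
$u_0,w_1,u_1,\dots,w_s,u_s$. Let $\mathcal P$ consist of the following tests:
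\begin{enumerate}
\item for each register $I$ at time $t$, the adjacent $3\times3$ submatrices
in rows $w_t,u_t,w_{t+1}$ and columns $I$;
\item for registers $I$ and $I'$ at times $t-1$ and $t$, those in rows
$u_{t-1},w_t,u_t$ and columns $I\cap I'$;
\item for each position $p$ marked in a slide from time $t-1$ to time $t$, the
$2\times1$ submatrix in column $p$ and rows $w_t,u_t$ if $p\in I\setminus I'$,
or rows $u_{t-1},w_t$ if $p\in I'\setminus I$.
\end{enumerate}
The footprint of a row lies within distance $3$ of the registers present at
one time, so $\mathcal P$ is sparse. Consider the open subset of
$V(\mathcal P)$ where, on each register at time $t$, the adjacent $2\times2$
minors of the rows $w_t,u_t$ and of the rows $u_t,w_{t+1}$ are nonzero. The
tests 1 say that the three rows span a plane $\Pi_I$ on $I$. The tests 2 and 3
give the two conditions defining $\mathcal R$.

Conversely, over a point of $\mathcal R$ the rows range independently over
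vector spaces of constant dimension. The row $u_t$ must lie in $\Pi_I$ on each
register at time $t$, and vanish at certain positions outside these registers.
The row $w_t$ must lie in the glued planes and vanish at the marked positions.
Generically $w_t$ is nonzero on each register, and $u_t$ is a generic vector
of $\Pi_I$, so the required minors are nonzero. Thus our open subset is a free
extension of $\mathcal R$.
\end{proof}

\subsection*{Bending}

For distinct $p,q\in\PP^1$, let $h_{pq}^\lambda\in\PGL$ be the transformation
that fixes $p$ and $q$ and has derivative $\lambda$ at $p$. Its derivative at
$q$ is $1/\lambda$. Let $z=(z_1,\dots,z_N)$ be a cyclic word with
$z_a\ne z_b$. To \emph{bend} $z$ along $(a,b)$ with multiplier $\lambda$ is to
apply $h_{z_az_b}^\lambda$ to the letters on the arc from $a$ to $b$. In the
coordinates of Fock and Goncharov \cite{FG}, this rescales the coordinate of a
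diagonal.

\begin{lemma}\label{lem:bend}
Let $\Phi_y$ be a composition of bendings with multipliers among
$y_0^{\pm1},\dots,y_d^{\pm1}$. Let $\mathcal F$ be the variety of triples
$(y,z,g)$ such that $y_i\ne0,1$, all the bendings are defined, and
$\Phi_y(z)=g(z)$ with $g\in\PGL$. Then $\mathcal F\preceq\Run$ for some
program.
\end{lemma}

\begin{proof}
We use three subroutines. By inserting and doubling we can create the word
$z_1\cdots z_rz_r\cdots z_1$ and split it into a word and its \emph{mirror}.
We can \emph{match} a word $z'$ with the mirror of $z$ by joining them and
contracting all pairs; this imposes $z'=g(z)$. Finally, given consecutive
letters $pwq$, we can pass to $p\,(pwqw')\,w'q$, where $w'$ is new, and split
off the part in parentheses. This \emph{replaces} $w$ by $w'$ and produces the
extra word $pwqw'$.

We first need many words with the same cross-ratio $y_i$. Create a word
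$f_1a_1f_2a_2\cdots f_ra_r$, with $r$ large and even, and its mirror. Replace
each $a_j$ by a new letter $b_j$, which produces the words
$Q_j=f_ja_jf_{j+1}b_j$, with indices modulo $r$. Then match the result with
the mirror. This imposes $g(f_j)=f_j$ and $g(a_j)=b_j$. Restrict to the open
set where $g\neq1$ and $f_j,a_j,f_{j+1}$ are distinct for each $j$. As $g$ has
at most two fixed points, the $f_j$ alternate between $f_1$ and $f_2$, and
$g=h_{f_1f_2}^{y_i}$ for a unique $y_i\neq0,1$. So this open set is a free
extension of the range of $y_i$. Matching a word $pwqw'$, in which $p,w,q$ are
distinct, with one of the $Q_j$ imposes $w'=h_{pq}^{\lambda}(w)$. Here
$\lambda$ is $y_i$ or $y_i^{-1}$ according to the parity of $j$, and the
transformation used in the match is uniquely determined. We make such a supply
of words for each $i$.

To bend along $(a,b)$, double $z_a$ and $z_b$, and insert and double a new
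letter $w\ne z_a,z_b$. Split the result into $z_a\cdots z_bw$ and the outer
word $\cdots z_awz_b\cdots$. In the outer word replace $w$ by $w'$, and use
one of the $Q_j$ to impose $w'=h_{z_az_b}^\lambda(w)$. Now join the inner word
back in, using a variable $g$. Contract $g(z_a)$ with $z_a$, contract $g(w)$
with $w'$ and delete it, and contract $g(z_b)$ with $z_b$. These equations
force $g=h_{z_az_b}^\lambda$, so we have performed the bending at the cost of
the free parameter $w$.

The program creates $z$ and its mirror, applies the bendings to $z$, matches
the result with the mirror, and discards what is left. The open subset of
$\Run$ described above is a free extension of $\mathcal F$.
\end{proof}

We define the cross-ratio by
$$[z_a,z_b,z_c,z_d]=\frac{(z_b-z_a)(z_d-z_c)}{(z_b-z_c)(z_d-z_a)} .$$
Let $\mathcal Y$ be the variety of $(y,z)$ defined by finitely many equations
$[z_a,z_b,z_c,z_d]=-y_i$, with arbitrary indices. We call a point of
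$\mathcal Y$ \emph{transversal} if the $y_i$ are transcendental over $K$, the
four points in each equation are distinct, and the differentials of the
cross-ratios with respect to $z$ are linearly independent. Such a point is
smooth, so it lies on a unique component $\mathcal Y_0$.

\begin{prop}\label{prop:fixed}
If $\mathcal Y_0$ contains a transversal point, then
$\mathcal Y_0\preceq\mathcal F$ for a suitable $\Phi_y$.
\end{prop}

\begin{proof}
Arrange the variables $z_j$ in a cyclic word, and insert three distinct free
points, called \emph{guards}, between any two of them. This is a free
extension. Choose the coordinate on $\PP^1$ so that all points are finite.

Consider one equation $Q$, and write $y$ for its $y_i$. Rename its indices
$a,b,c,d$ in cyclic order, and put $t=t_Q=[z_a,z_b,z_c,z_d]$. The equation
says that $t$ equals one of the six values
\begin{equation}\label{eq:six}
-y,\quad -\frac1y,\quad 1+y,\quad 1+\frac1y,\quad \frac1{1+y},\quad\frac y{1+y}.
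\end{equation}
These are the values of $(y^{r+s}-1)/(y^{r+s}-y^r)$ for $(r,s)$ equal to
$(-2,1)$, $(2,-1)$, $(-1,-1)$, $(1,1)$, $(1,-2)$ and $(-1,2)$. Fix the pair
$(r,s)$ that belongs to $Q$.

Bend along $(a,c)$ and then along $(b,d)$, both times with multiplier $y^r$.
The first bending multiplies $t$ by $y^r$, and the second divides it by $y^r$.
The second is defined because $y^rt\ne1$ for the values (\ref{eq:six}). So a
change of coordinates $G$ returns the four points to their places. In total,
each of the arcs $(d,a)$, $(a,b)$, $(b,c)$, $(c,d)$ has been bent with some
multiplier. Comparing derivatives at the four points shows that the
multipliers of two consecutive arcs have product $y^r$. To find one of them,
normalize $(z_a,z_b,z_c,z_d)=(0,t,\infty,1)$. The arc $(d,a)$ is moved only by
$G$, which fixes $1$ and $0$ and sends $y^rt$ to $t$. Its multiplier is
therefore $y^r(t-1)/(y^rt-1)$.

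Next bend $(d,a)$ and $(b,c)$ with multiplier $y^s$, and bend $(a,b)$ and
$(c,d)$ with multiplier $y^{-r-s}$. The resulting map $T_Q$ bends $(d,a)$ and
$(b,c)$ by $\nu_Q$, and the other two arcs by $\nu_Q^{-1}$, where
$$\nu_Q=\frac{y^{r+s}(t-1)}{y^rt-1}.$$
This is a nonconstant fractional linear function of $t$, and $\nu_Q=1$ is
equivalent to the equation $Q$.

Let $T_y$ be the composition of all the $T_Q$ in some order. Bendings commute
with changes of coordinates. So $T_y$ differs from a composition $\Phi_y$ of
bendings by a change of coordinates that depends regularly on $(y,z)$. Hence,
near our point, $\mathcal F$ is defined by $T_y(z)=g(z)$, and it contains the
smooth variety $\mathcal Y\times\{1\}$. It suffices to show that these
equations define the same tangent space as $\mathcal Y\times\{1\}$ at the
transversal point.

At this point the differential of $T_Q$ is
$(\dot y,v)\mapsto v+d\nu_Q(\dot y,v)\,\xi_Q$. Here $\xi_Q$ moves the letters
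on the four arcs by the vector fields $H_{da}$, $-H_{ab}$, $H_{bc}$ and
$-H_{cd}$, where
$$H_{ij}(x)=\frac{(x-z_i)(x-z_j)}{z_i-z_j}.$$
So the tangent equations say that $\sum_Q\epsilon_Q\xi_Q$ is the motion
induced by an element $\gamma$ of the Lie algebra of $\PGL$, where
$$\epsilon_Q=d\nu_Q\Bigl(\dot y,\ v+\sum_{Q'\text{ before }Q}\epsilon_{Q'}\xi_{Q'}\Bigr).$$
On each triple of guards, $\sum\epsilon_Q\xi_Q$ is given by one polynomial in
$x$ of degree at most two. It agrees with $\gamma$ at three points, so it
equals $\gamma$. Hence this polynomial does not change as we pass a letter
$z_j$. The change in $\xi_Q$ as we pass $z_b$ is
$$H_{bc}+H_{ab}=(x-z_b)^2\Bigl(\frac1{z_b-z_c}-\frac1{z_b-z_a}\Bigr)
=-(x-z_b)^2\,\frac{\partial\log t_Q}{\partial z_b},$$
and the same final formula holds at $z_a$, $z_c$ and $z_d$. Therefore
$\sum\epsilon_Q\,d\log t_Q=0$. Transversality gives $\epsilon_Q=0$ for all
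$Q$. It follows that $\gamma=0$ and $d\nu_Q(\dot y,v)=0$ for all $Q$, which
are the tangent equations of $\mathcal Y\times\{1\}$.
\end{proof}

\subsection*{Arithmetic with cross-ratios}

The last ingredient is a variant of the von Staudt constructions that underlie
Mn\"ev's theorem \cite{Mn}. The way we obtain squares goes back to Hua's
identity.

\begin{lemma}\label{lem:arith}
Let $F$ be a finitely generated field with prime field $K$. There is a system
$\mathcal Y$ with a transversal point such that the function field of
$\mathcal Y_0$ is purely transcendental over $F$.
\end{lemma}

\begin{proof}
Since $K$ is perfect, we can write $F=K(\kappa_1,\dots,\kappa_d)(\theta)$ with
the $\kappa_i$ algebraically independent and $\theta$ separable algebraic over
them. Choose $f\in K[\kappa_1,\dots,\kappa_d][x]$ with integer coefficients
having $\theta$ as a simple root. In characteristic two we take $f$ additive
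in $x$. This is possible: take the polynomial whose roots are the
$\mathbb F_2$-span of the conjugates of $\theta$, and clear denominators. Let
$\kappa_0$ be another indeterminate, and put $y_i=-\kappa_i$.

We start with three free points, which we name $0,1,\infty$ to fix a
coordinate, and a free point $x$. Every further point is either a new free
point $o$, or is constructed from three earlier ones by one cross-ratio
equation. We need the four points of each equation to be distinct when
$x=\theta$ and all other parameters are generic. The equation
$[o,w,\infty,u]=\kappa_0$ says that
$$w=h_o(u):=o+\kappa_0(u-o).$$

Given finite points $u,v,w$, take a free point $o$ and construct $h_o(w)$ and
$h_o(u)$. Then construct $o'$ with $h_{o'}(v)=h_o(w)$, and $r$ with
$h_{o'}(r)=h_o(u)$. We get $r=u+v-w$. Since $o$ is generic, the four points in
each equation are distinct, whatever $u,v,w$ are. So we can add and subtract.
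Using $\kappa_i$ in place of $\kappa_0$, we can also form
$\kappa_iu=\kappa_i(u+o)-\kappa_io$.

Exchanging the roles of $0$ and $\infty$, we can construct the point $r$ with
$1/r=1/u+1/(1-u)$ whenever $u\ne0,1$. This point is $u-u^2$. So we can square
$o$ and $u+o$ for any finite $u$ and a free point $o$. In characteristic two
this gives $u^2=(u+o)^2-o^2$, and hence $f(x)$. In every other characteristic
it gives
$$2uv=(u+v+o)^2-(u+o)^2-(v+o)^2+o^2,$$
and hence $2^ef(x)$ for some $e\ge0$. Call the resulting point $r$. Finally
take a free point $o$, construct $h_o(0)$, and add the equation
$[o,h_o(0),\infty,r]=\kappa_0$. It says that $r=0$.

Each equation but the last determines a new variable, and the last then
reduces to $f(x)=0$. Since $\theta$ is a simple root, the point with
$x=\theta$ and generic parameters is transversal. The function field of its
component is generated over $F$ by $\kappa_0$ and the remaining free points.
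\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Lemma \ref{lem:arith}, Proposition \ref{prop:fixed}, Lemma \ref{lem:bend},
Proposition \ref{prop:program} and Proposition \ref{prop:pattern} give
$$\mathcal Y_0\preceq\mathcal F\preceq\Run\preceq V(\mathcal P)\preceq V_{mn}(k)$$
for some $m$ and $n$. It remains to enlarge the matrix. The equations of
$V_{m,n+1}(k)$ that involve the last column are linear and homogeneous in that
column. Each component of $V_{mn}(k)$ has a dense open subset that misses the
other components and on which this linear system has constant rank. Its
preimage is a vector bundle and is open in $V_{m,n+1}(k)$. So
$V_{mn}(k)\preceq V_{m,n+1}(k)$, and the same holds for rows.
\end{proof}

\section{Open Questions}

The components of $V_{mn}(k)$ are geometrically irreducible and stably
rational when $k\le3$, and when $m\le k+1$. For $k\ge200$ and large matrices
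they are arbitrary up to stable birational equivalence. We have not located
the boundary between these two kinds of behavior.

\begin{question}
What is the least $k$ for which Theorem \ref{thm:univ} holds? It lies between
$4$ and $200$. What is the least value of $m-k$ for which some component of
$V_{mn}(k)$ is not geometrically irreducible and stably rational?
\end{question}

The positive results also leave work to do. Theorem \ref{thm:three} does not
say which strata are dense in a component, so it falls short of a list of the
minimal primes of $I_{mn}(3)$. Theorem \ref{thm:main} gives $P_\Gamma$ as a
saturation, and it says nothing about embedded primes. It would be interesting
to find a Gr\"obner basis of minors for $P_\Gamma$, as was done for maximal
minors in \cite{HS}.

\begin{thebibliography}{99}

\bibitem{CGMM} O.~Clarke, K.~Grace, F.~Mohammadi and H.~J.~Motwani,
Matroid stratifications of hypergraph varieties, their realization spaces, and
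discrete conditional independence models, arXiv:2103.16550.

\bibitem{DES} P.~Diaconis, D.~Eisenbud and B.~Sturmfels,
Lattice walks and primary decomposition, in \emph{Mathematical Essays in Honor
of Gian-Carlo Rota}, Birkh\"auser, 1998, 173--193.

\bibitem{EHHM} V.~Ene, J.~Herzog, T.~Hibi and F.~Mohammadi,
Determinantal facet ideals, arXiv:1108.3667.

\bibitem{FG} V.~Fock and A.~Goncharov,
Moduli spaces of local systems and higher Teichm\"uller theory,
\emph{Publ. Math. IH\'ES} 103 (2006), 1--211.

\bibitem{HH} J.~Herzog and T.~Hibi,
Ideals generated by adjacent 2-minors, arXiv:1012.5789.

\bibitem{HNQS} T.~Hibi, F.~Navarra, A.~A.~Qureshi and S.~Saeedi Madani,
Minimal primes and radicality of ideals generated by adjacent 2-minors,
arXiv:2512.21449.

\bibitem{HS} S.~Ho\c{s}ten and S.~Sullivant,
Ideals of adjacent minors, \emph{J. Algebra} 277 (2004), 615--642;
arXiv:math/0306318.

\bibitem{KM} M.~Kapovich and J.~J.~Millson,
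On representation varieties of 3-manifold groups,
\emph{Geom. Topol.} 21 (2017), 1931--1968.

\bibitem{Kn} A.~Knutson,
Schubert calculus and shifting of interval positroid varieties,
arXiv:1408.1261.

\bibitem{Mn} N.~E.~Mn\"ev,
The universality theorems on the classification problem of configuration
varieties and convex polytopes varieties, in \emph{Topology and Geometry:
Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{MR} F.~Mohammadi and J.~Rauh,
Prime splittings of determinantal ideals, arXiv:1208.2930.

\bibitem{Va} R.~Vakil,
Murphy's law in algebraic geometry: badly-behaved deformation spaces,
\emph{Invent. Math.} 164 (2006), 569--590.

\end{thebibliography}

\end{document}
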